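\documentclass[amsmath,amssymb,12pt,notitlepage,aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}
\DeclarePairedDelimiter\ket{\lvert}{\rangle}
\DeclarePairedDelimiter\bra{\langle}{\rvert}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Q}{\hat{Q}}

\begin{document}
\title{\bf Query-optimal quantum simulation of a particle on the noncommutative plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum computers give access to models that are hard to realize in the laboratory, among them quantum mechanics on a plane with spatial noncommutativity $\theta$. We determine how $\theta$ affects the cost of such a simulation. We consider the anisotropic noncommutative oscillator in a magnetic field, together with an arbitrary smooth, possibly time-dependent potential of height $V_0$ and length scale $\ell$. We show that its evolution over a time $t$ can be simulated to error $\epsilon$ with $O\big(V_0t(1+\theta/\ell^2)+\log(1/\epsilon)\big)$ evaluations of the potential, the error being measured against the continuum dynamics. A variant has the same gate count up to polylogarithmic factors. Furthermore, we prove that for a confining oscillator and all sufficiently long times, every quantum algorithm needs $\Omega\big(V_0t(1+\theta/\ell^2)\big)$ evaluations in the worst case. The linear growth in $\theta$ already occurs for strong static potentials at short times, and it persists when the norm of the potential operator exceeds $V_0$ by only a logarithmic factor.
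\end{abstract}
\maketitle

\section{Introduction}

Simulating quantum dynamics was the first task proposed for a quantum computer \cite{feynman,lloyd}, and a particle moving in a potential was one of the earliest examples \cite{wiesner,zalka}. The subject has since moved from product formulas to algorithms whose cost is provably optimal \cite{bacs,lowchuang}. For a particle in ordinary space one can pass to the interaction picture of the kinetic energy \cite{lowwiebe,realspace}, after which the number of evaluations of the potential is governed by its height $V_0$ and the time $t$. With the recent optimal algorithm for time-dependent Hamiltonians \cite{cgwz}, this number is $O(V_0t)$ at fixed accuracy, however short the length scale of the potential may be.

Quantum simulation also reaches systems for which no direct experiment is available. One of them is noncommutative quantum mechanics (NCQM) \cite{nair,gamboa,delduc}, where the coordinates obey $[\Q_1,\Q_2]=i\theta$. Its simulation was initiated by Chowdhury, Chowdhury, Nasri, Nazim and Saad \cite{source}, who treated the isotropic oscillator in zero magnetic field with the discretization of \cite{somma} and the first-order Trotter-Suzuki formula. They estimated that the Trotter error grows as a power of $\theta$ and concluded that $\theta$ has to be kept small. They left open the anisotropic oscillator in a magnetic field, and asked how the noncommutativity would affect better algorithms.

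For quadratic Hamiltonians the tools needed to answer this question now exist. The evolution admits exact splittings \cite{bernier}, the harmonic oscillator can be exponentially fast-forwarded \cite{jain}, and Gaussian operations have efficient qubit circuits \cite{lu,prakash}. A general potential is a different problem, because $V(\Q_1,\Q_2)$ is a pseudodifferential operator and is diagonal in neither position nor momentum. The block encoding of Li, Ni and Ying \cite{liniying} for operators with a generic symbol has a normalization that grows as the square root of the number of grid points, and their more efficient circuits require a separable symbol. On the side of lower bounds, the no-fast-forwarding theorem \cite{bacs} reaches only the product of the time and the operator norm. The stronger query bounds of \cite{zah} concern classical access to the terms of a Hamiltonian.

In this work we give matching upper and lower bounds. Let the potential have height $V_0$ and length scale $\ell$, and let it depend on time. For every confining noncommutative oscillator and all sufficiently large $t$, we show that the number of quantum queries to the potential that is necessary and sufficient for a simulation with small constant error is
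\begin{equation}\label{main}
\Theta\!\left(V_0\,t\left(1+\frac{\theta}{\ell^2}\right)\right),
\end{equation}
with absolute implied constants. The upper bound, Result 1 below, holds for all times, anisotropies and magnetic fields, and includes the discretization error. The lower bound, Result 2, comes with an explicit condition on $t$. It remains true for potentials whose operator norm is $V_0$ up to a logarithm, so it cannot be obtained from the no-fast-forwarding theorem. To our knowledge neither bound was known.

The algorithm builds on the convolution method of Cordes and Kato for bounding pseudodifferential operators \cite{cordes,kato}, the Gaussian orderings of Cahill and Glauber \cite{cahill}, and the Arthurs-Kelly pointer \cite{ak}. We turn these into a block encoding whose normalization does not depend on the grid, and pass it to the algorithms of \cite{lowwiebe,cgwz}. The lower bound is an adversary argument \cite{ambainis} for state conversion \cite{lmrss,belovs}. Its new ingredient is the choice of the progress observable, whose weights are copies of the terms of the potential acting on a reference system.

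Section \ref{system} describes the system and the simulation task. Section \ref{algo} constructs the algorithm. Section \ref{discussion} proves that its dependence on $\theta$ is optimal, and section \ref{conclusion} lists what remains open. Three appendices contain the supporting estimates. Throughout, $\hbar=1$, and $C$, $c$ denote positive absolute constants that may change from line to line.

\section{Noncommutative quantum mechanical system}\label{system}

\subsection{Operators of the NCQM}

The generators of the kinematical symmetry group of NCQM \cite{chowdhuryali} satisfy
\begin{equation}
[\Q_i,\hat\Pi_j]=i\delta_{ij},\qquad[\Q_1,\Q_2]=i\theta,\qquad[\hat\Pi_1,\hat\Pi_2]=iB .
\end{equation}
Exchanging the axes if necessary, we take $\theta\ge0$. From the family of equivalent representations on $L^2(\mathbb R^2,dx\,dy)$ listed in \cite{source} we choose
\begin{equation}\label{rep}
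\Q_1=\hat x-\frac\theta2\hat p_y,\quad \Q_2=\hat y+\frac\theta2\hat p_x,\quad
\hat\Pi_1=B\hat y+\Big(1-\frac{B\theta}2\Big)\hat p_x,\quad\hat\Pi_2=\hat p_y .
\end{equation}
We write $\hat{\mathbf x}=(\hat x,\hat y)$, $\hat{\mathbf p}=(\hat p_x,\hat p_y)$ and $\hat\xi=(\hat{\mathbf x},\hat{\mathbf p})$. A real linear combination of the components of $\hat\xi$ is called a linear form.

A function $f$ on the plane becomes an operator $f(\Q)$ by Weyl ordering, which sends $e^{i\kappa\cdot z}$ to $e^{i\kappa\cdot\Q}$. This is the usual action of a potential by the Moyal product \cite{delduc}. More precisely, for Schwartz vectors $\psi,\psi'$ there is a Schwartz function $w$ with $\bra{\psi'}e^{i\kappa\cdot\Q}\ket\psi=\int e^{i\kappa\cdot z}w(z)\,dz$. For bounded $f$ one sets $\bra{\psi'}f(\Q)\ket\psi=\int fw\,dz$. Any linear form $\hat L$ then satisfies
\begin{equation}\label{comm}
[\hat L,f(\Q)]=\sum_i[\hat L,\Q_i]\,(\partial_if)(\Q).
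\end{equation}
For $\theta>0$ the pair $\Q$ acts irreducibly on one tensor factor of the Hilbert space, and $\theta$ plays the role of the Planck constant there. For real $f$ we have the standard relations \cite{folland}
\begin{equation}\label{weyl}
\|f(\Q)\|\le\frac{\|f\|_{L^1}}{\pi\theta},\qquad \Tr f(\Q)^2=\frac{\|f\|_{L^2}^2}{2\pi\theta},
\end{equation}
where the trace is taken over that factor.

\subsection{Noncommutative oscillator in an external potential}\label{task}

For times $0\le s\le t$ we consider
\begin{equation}\label{ham}
\hat H(s)=\hat H_0+V(\Q,s),\qquad
\hat H_0=\frac{\hat\Pi_1^2+\hat\Pi_2^2}{2m}+\frac m2\big(\omega_1^2\Q_1^2+\omega_2^2\Q_2^2\big),
\end{equation}
with $m>0$ and $\omega_i\ge0$. We call a real potential $V(z,s)$ admissible if the following derivatives are continuous and obey
\begin{equation}\label{class}
|\partial_z^{n}V|\le V_0\,\ell^{-|n|}\quad(|n|\le5),\qquad
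|\partial_s\partial_z^{n}V|\le\omega_dV_0\,\ell^{-|n|}\quad(|n|\le4).
\end{equation}
Here $n$ is a multi-index and $\omega_d$ bounds the driving rate. No periodicity, decay or separability is assumed.

The parameters in Eqs.~(\ref{rep}), (\ref{ham}) and (\ref{class}) are known to the algorithm. The potential itself is available through the query
\begin{equation}\label{query}
\ket{z,s}\ket{y}\longmapsto\ket{z,s}\ket{y\oplus V(z,s)},
\end{equation}
where all numbers are written in binary, to a precision chosen by the algorithm. Controlled queries are allowed. The extent of a state in phase space is measured by
\begin{equation}
\|\psi\|_\Sigma^2=\|\psi\|^2+\sum_i\|\hat\xi_i\psi\|^2 .
\end{equation}
An \emph{$\epsilon$-simulation with input bound $R$} consists of an encoding of the system into qubits, a quantum circuit, and a decoding, and it depends on $V$ only through queries. For every admissible $V$ and every unit vector with $\|\psi\|_\Sigma\le R$, its output must be within trace distance $\epsilon$ of the state evolved under Eq.~(\ref{ham}). As usual, $\psi$ may be entangled with a reference system that the algorithm cannot touch.

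\section{Quantum algorithm}\label{algo}

In this section $0<\epsilon\le1/2$, and we enlarge $R\ge2$ so that it also bounds $m^{\pm1}$, $\omega_i$, $|B|$, $\theta$, $\ell^{\pm1}$, $V_0^{\pm1}$, $\omega_d$ and $t$. It will enter the cost only through $\log R$.

\subsection{Mapping to computational basis states}\label{mapping}

We use the mesh of \cite{somma,source}. Each variable takes the values $x_j=jh$ with $-N/2\le j<N/2$, where $h=\sqrt{2\pi/N}$ and $N\ge8$ is a power of two. A wavefunction is encoded by its cell averages,
\begin{equation}
(E\psi)_j=h^{-1/2}\int_{x_j-h/2}^{x_j+h/2}\psi(x)\,dx ,
\end{equation}
and decoded by the isometry $E^\dagger$. For several variables we take tensor products, and $\|\cdot\|_\Sigma$ includes all positions and momenta. At most four variables will occur.

Let $\mathcal F$ be the Fourier transform in one variable, $F_{kj}=N^{-1/2}e^{-2\pi ijk/N}$ its centered discrete version, and $X$ the tuple of diagonal position matrices. Let $f$ be a function with $|f|\le1$ and $|\nabla f(x)|\le G(1+|x|)$, where $G\ge2$. Appendix \ref{appgrid} shows that
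\begin{equation}\label{grid}
\begin{gathered}
\|E^\dagger E\psi-\psi\|\le Ch\|\psi\|_\Sigma,\qquad \|FE\psi-E\mathcal F\psi\|\le Ch\|\psi\|_\Sigma,\\
\|f(X)E\psi-E(f\psi)\|\le CGh\|\psi\|_\Sigma .
\end{gathered}
\end{equation}
The Fourier transform preserves $\|\cdot\|_\Sigma$, and multiplication by $f$ increases it by at most a factor $CG$. Consider a product $\mathcal P$ of a bounded number of such multiplications and of transforms $\mathcal F^{\pm1}$, and let $\mathcal P_N$ be the same product on the mesh. Replacing one factor at a time gives
\begin{equation}\label{transfer}
\|\mathcal P_NE\psi-E\mathcal P\psi\|\le G^Ch\,\|\psi\|_\Sigma .
\end{equation}
These estimates also hold in the presence of a reference system.

\subsection{Representation of the potential operator}\label{potential}

Since $\Q_1$ and $\Q_2$ cannot be written into a register together, we couple them to a pointer and evaluate the potential on the pointer. The pointer has wavefunctions in $L^2(\mathbb R^2,dk)$. Its readout variables $\hat u=i\nabla_k$ commute with each other, and $(e^{i\kappa\cdot\hat u}\chi)(k)=\chi(k-\kappa)$. We define
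\begin{equation}
W=e^{-ik\cdot\Q},\qquad\chi_a(k)=\sqrt{2a/\pi}\;e^{-a|k|^2}\quad(a>0).
\end{equation}
The pointer is prepared in $\chi_a$ and projected on $\chi_{a'}$, where the two widths may differ. We have $e^{ik\cdot\Q}e^{-i(k-\kappa)\cdot\Q}=e^{i\kappa\cdot\Q}e^{-i\theta(k_1\kappa_2-k_2\kappa_1)/2}$, and so a Gaussian integration gives
\begin{align}
\bra{\chi_{a'}}W^\dagger e^{i\kappa\cdot\hat u}W\ket{\chi_a}
&=e^{i\kappa\cdot\Q}\int\chi_{a'}(k)\chi_a(k-\kappa)\,e^{-i\theta(k_1\kappa_2-k_2\kappa_1)/2}\,dk\nonumber\\
&=\frac{2\sqrt{aa'}}{a+a'}\,\exp\!\Big(-\frac{aa'+\theta^2/16}{a+a'}\,|\kappa|^2\Big)\,e^{i\kappa\cdot\Q}.
\end{align}
Given $\lambda>0$, we make the exponent equal to $-\lambda|\kappa|^2$ by choosing
\begin{equation}\label{widths}
\begin{cases}
a=a'=\lambda+\sqrt{\lambda^2-\theta^2/16}&\text{if }\lambda\ge\theta/4,\\
aa'=\theta^2/16,\quad a+a'=\theta^2/(8\lambda)&\text{if }\lambda<\theta/4.
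\end{cases}
\end{equation}
In both cases $a$ and $a'$ are real and lie between $\lambda/2$ and $2\lambda+\theta^2/(8\lambda)$. The prefactor is $1$ in the first case and $4\lambda/\theta$ in the second. With $\Delta$ the Laplacian, we obtain
\begin{equation}\label{pointer}
(e^{\lambda\Delta}f)(\Q)=\gamma(\lambda)\,\bra{\chi_{a'}}W^\dagger f(\hat u)W\ket{\chi_a},\qquad
\gamma(\lambda)=\max\Big(1,\frac\theta{4\lambda}\Big).
\end{equation}
This identity extends from plane waves to Schwartz functions by superposition, and then to bounded continuous $f$ by dominated convergence. It is unchanged if $a$ and $a'$ are exchanged.

Next we write the potential as a mixture of such smoothed functions. Put $b=(1-\ell^2\Delta)^2V$. By Eq.~(\ref{class}), $|b|\le9V_0$ and $|\partial_ib|\le9V_0/\ell$. The relation $\int_0^\infty ve^{-v}e^{-v\ell^2|\kappa|^2}dv=(1+\ell^2|\kappa|^2)^{-2}$ gives
\begin{equation}\label{mixture}
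V(\Q)=\int_0^\infty I(v)\,dv,\qquad I(v)=v\,e^{-v}\,(e^{v\ell^2\Delta}b)(\Q).
\end{equation}
The factor $v$ cancels the pole of $\gamma(v\ell^2)$, and therefore
\begin{equation}\label{norm}
\|V(\Q)\|\le9V_0\int_0^\infty\Big(v+\frac\theta{4\ell^2}\Big)e^{-v}dv\le\alpha,\qquad
\alpha\equiv10V_0\Big(1+\frac\theta{4\ell^2}\Big).
\end{equation}
The same argument applied to $\partial_iV$ gives $\|(\partial_iV)(\Q)\|\le\alpha/\ell$.

To discretize the mixture, note that $\|I(v)\|\le\alpha(1+v)e^{-v}$. Moreover, $\partial_ve^{v\ell^2\Delta}b=e^{v\ell^2\Delta/2}f_v$, where the function $f_v=\ell^2\Delta e^{v\ell^2\Delta/2}b$ is bounded by $CV_0/v$. Equation (\ref{pointer}) then yields $\|I'(v)\|\le C\alpha(1+v)^2e^{-v}/v$. Take the nodes $v=\eta,2\eta,\dots,1/\eta$, where $1/\eta\ge2$ is a power of two. The two bounds on $I$ show that
\begin{equation}\label{sum}
\Big\|V(\Q)-\sum_vq_v\bra{\chi_{a'}}W^\dagger b(\hat u)W\ket{\chi_{a}}\Big\|\le C\alpha\,\eta\log\frac1\eta,\qquad
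q_v=\eta\,e^{-v}\max\Big(v,\frac\theta{4\ell^2}\Big),
\end{equation}
where $a,a'$ are taken at $\lambda=v\ell^2$. Summing the geometric series gives $\sum_v\eta e^{-v}\le1$ and $\sum_v\eta ve^{-v}\le1$. Hence $10V_0\sum_vq_v\le\alpha$.

\subsection{Time evolution operator representation}\label{evolution}

The oscillator acts linearly on phase space, $e^{i\hat H_0s}\hat\xi e^{-i\hat H_0s}=S(s)\hat\xi$. Appendix \ref{appfactor} shows that $\|S(s)\|,\|\dot S(s)\|\le R^C$ for $s\le t$. It also shows that, up to a phase, $e^{-i\hat H_0t}$ is a product of a bounded number of Fourier transforms and of quadratic phases with coefficients at most $R^C$. By Eq.~(\ref{transfer}), this evolution is reproduced on the mesh with error $R^Ch\|\psi\|_\Sigma$ and no Trotter error.

It remains to find the state in the interaction picture, which obeys
\begin{equation}
i\partial_s\psi_I(s)=V(\Q(s),s)\,\psi_I(s),\qquad
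\Q(s)=e^{i\hat H_0s}\Q e^{-i\hat H_0s}=M_1(s)\hat{\mathbf x}+M_2(s)\hat{\mathbf p}.
\end{equation}
The $2\times2$ matrices $M_i(s)$ and their derivatives have norm at most $R^C$. By Eqs.~(\ref{comm}) and (\ref{norm}), the generator and its commutators with the $\hat\xi_i$ are also bounded by $R^C$. The Dyson series therefore converges in $\|\cdot\|_\Sigma$, and the Duhamel formula for $\hat\xi_i\psi_I$ gives $\|\hat\xi_i\psi_I(s)\|\le\|\hat\xi_i\psi\|+sR^C$. Thus
\begin{equation}\label{moment}
\|\psi_I(s)\|_\Sigma\le R^C\qquad(0\le s\le t).
\end{equation}

Conjugating Eq.~(\ref{sum}) by $e^{i\hat H_0s}$ replaces $W$ with
\begin{equation}\label{Ws}
W(s)=e^{-ik\cdot M_1\hat{\mathbf x}}\;e^{-ik\cdot M_2\hat{\mathbf p}}\;e^{\frac i2k\cdot M_1M_2^Tk}.
\end{equation}
Consequently $W(s)^\dagger\,[b(\hat u,s)/10V_0]\,W(s)$ is a product of the kind considered in section \ref{mapping}, with $G=R^C$. Let $\chi^N_a$ be the unit vector whose entries are proportional to the $L^2$ norms of $\chi_a$ on the cells. Since $\chi_a\ge0$, the triangle inequality on each cell gives
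\begin{equation}
\|\chi^N_a-E\chi_a\|\le C\|\chi_a-E^\dagger E\chi_a\|\le(R/\eta)^Ch .
\end{equation}
We define the Hamiltonian on the mesh as
\begin{equation}\label{HN}
H_N(s)=\frac12\sum_vq_v\bra{\chi^N_{a'}}W_N(s)^\dagger\,b(\hat u,s)_N\,W_N(s)\ket{\chi^N_a}+\text{h.c.}
\end{equation}
Its second term is the first with $a$ and $a'$ exchanged. Equations (\ref{grid}), (\ref{transfer}) and (\ref{sum}) apply to both terms and give
\begin{equation}
\|H_N(s)E\psi-E\,V(\Q(s),s)\psi\|\le\big[C\alpha\eta\log(1/\eta)+(R/\eta)^Ch\big]\|\psi\|_\Sigma .
\end{equation}
Let $U_N(t)$ be the propagator of $H_N$. We apply the Duhamel formula along the exact solution and use Eq.~(\ref{moment}), with the result
\begin{equation}
\|U_N(t)E\psi-E\psi_I(t)\|\le R^C\big[\eta\log(1/\eta)+\eta^{-C}h\big].
\end{equation}
We now choose first $\eta$ and then $h$ of the order of sufficiently high powers of $\epsilon/R$. This error, together with those of the encoding, the decoding and the final factor $e^{-i\hat H_0t}$, is then below $\epsilon/3$. Each variable occupies $\log_2N=O(\log(R/\epsilon))$ qubits.

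\subsection{Execution and cost}

A block encoding of $H_N$ with normalization $\alpha$ is a unitary whose block between fixed ancilla states is $H_N/\alpha$. Equation (\ref{HN}) provides one as a linear combination \cite{childswiebe}. The following steps are controlled by a register holding $s$.
\begin{enumerate}
\item Prepare a state proportional to $\sum_v\sqrt{q_v}\ket v\ket{\chi^N_a}$.
\item Apply $W_N(s)$ and Fourier transform the pointer to the basis of $\hat u$.
\item Compute $b(u,s)$, rotate an ancilla so that its $\ket0$ amplitude is $b(u,s)/10V_0$, and uncompute $b$.
\item Undo step 2, and apply the inverse of step 1 with $a'$ in place of $a$.
\end{enumerate}
Call this unitary $U$. The Hermitian unitary $\ket0\!\bra1\otimes U+\ket1\!\bra0\otimes U^\dagger$, with the new qubit in the state $\ket+$, block encodes $H_N(s)$. Its normalization is $10V_0\sum_vq_v\le\alpha$.

Each step can be carried out to accuracy $(\epsilon/R)^C$ with $\polylog(R/\epsilon)$ gates. In step 1 the partial sums of $q_v$ have closed forms and the interval probabilities of $\chi_a$ are error functions, so the methods of \cite{grover,kitaev} apply. In step 2 the $4\times4$ matrix exponential $S(s)$ is computed by a Taylor series and repeated squaring. Only step 3 queries the potential. There we replace $\Delta$ by the five-point difference Laplacian with a step $h_1\le\ell$, which changes $b$ by at most $CV_0h_1/\ell$ according to Eq.~(\ref{class}). Thus $b$ is obtained from 13 values of $V$, each with $O(\log(R/\epsilon))$ bits.

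We now use two results on finite-dimensional Hamiltonians. Both assume a Hermitian block encoding of $H(s)$, with normalization at most $\alpha$, controlled by a time register.
\begin{itemize}
\item If $H(s)$ is Lipschitz, its propagator can be implemented to error $\epsilon$ with $O(\alpha t+\log(1/\epsilon))$ calls to the block encoding, whatever the Lipschitz constant \cite[Theorem 1]{cgwz}.
\item If $H(s)$ is differentiable, the truncated Dyson series \cite{lowwiebe} uses $O\big((1+\alpha t)\log((2+\alpha t)/\epsilon)\big)$ calls. Its extra qubits, and its extra gates per call, are at most polynomial in the number of block-encoding ancillas and in $\log\big((2+\alpha t+t^2\max\|\dot H\|)/\epsilon\big)$.
\end{itemize}
By Eqs.~(\ref{class}) and (\ref{Ws}), $H_N$ is continuously differentiable with $\|\dot H_N\|\le(RN)^C$. Both results therefore apply, and we use them with error $\epsilon/3$. They make at most $(R/\epsilon)^C$ calls, so the accumulated arithmetic errors can also be kept below $\epsilon/3$. Finally, each Fourier transform and each quadratic phase in $e^{-i\hat H_0t}$ takes $O(\log^2N)$ one- and two-qubit gates, with angles computed classically. This establishes the following.

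\medskip
\noindent\textbf{Result 1 (upper bound):} \emph{Let $\mathcal T=V_0t\,(1+\theta/\ell^2)$. For all values of the parameters in Eq.~(\ref{ham}) there is an $\epsilon$-simulation with}
\begin{equation}
O\big(\mathcal T+\log(1/\epsilon)\big)
\end{equation}
\emph{queries, independently of $R$. There is also one with $(1+\mathcal T)\polylog(R/\epsilon)$ queries and gates on $\polylog(R/\epsilon)$ qubits. For $V=0$, $O(\log^2(R/\epsilon))$ gates suffice.}

\section{Discussion}\label{discussion}

The last part of Result 1 includes the model of \cite{source}, and shows that the restriction to small $\theta$ found there belongs to the product formula. We now prove that for general potentials the factor $1+\theta/\ell^2$ cannot be removed by any algorithm.

In this section the oscillator is confining, that is, $\omega_1,\omega_2>0$ and $B\theta\ne1$. The linear map in Eq.~(\ref{rep}) is then invertible and $\hat H_0$ is a positive definite quadratic form. It therefore has normal modes, $\hat H_0=\sum_{i=1}^2\nu_i(\hat d_i^\dagger\hat d_i+\frac12)$. Let $w_-^2$ and $w_+^2$ be the smallest and largest ground state variances of $e\cdot\Q$ over unit vectors $e$, and put
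\begin{equation}\label{zeta}
\nu=\max(\nu_1,\nu_2),\qquad\zeta=\frac{w_+^2}{\ell^2}+\frac{\ell^2}{w_-^2}\ge2 .
\end{equation}
For example, the isotropic oscillator with $B=0$ has
\begin{equation}
\nu=\omega\big(\sqrt{1+\vartheta^2}+\vartheta\big),\qquad w_\pm^2=\frac{1+2\vartheta^2}{2m\omega\sqrt{1+\vartheta^2}},\qquad\vartheta=\frac{m\omega\theta}2,
\end{equation}
so that $\zeta\simeq\theta/(2\ell^2)$ at large $\theta$.

\subsection{A family of hard potentials}

Fix once and for all a real smooth function $\varphi\neq0$, supported inside the square $(-\frac12,\frac12)^2$, with $|\partial^n\varphi|\le1$ for $|n|\le5$. Its translates have disjoint supports and define the operators
\begin{equation}
A_j=\varphi(\Q/\ell-j),\qquad A_j(s)=e^{i\hat H_0s}A_je^{-i\hat H_0s},\qquad j\in\mathbb Z^2 .
\end{equation}
Appendix \ref{appbump} shows that, with an absolute constant $C_1$,
\begin{equation}\label{bump}
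\|A_j\|\le\mu\equiv\frac C{1+\theta/\ell^2},\qquad\sum_jA_j^2\le C_1^2 .
\end{equation}
Let $\rho$ be the product of thermal states with the same mean occupation $\bar n$ in both normal modes, and let $\Phi=\rho^{1/2}$. Both commute with $\hat H_0$. The same appendix provides absolute constants $\Lambda\ge1$, $c_1>0$ and a set $J\subset\mathbb Z^2$ with $|J|\le C\zeta^2$ such that, for $\bar n=\Lambda\zeta$,
\begin{equation}\label{cov}
\sum_{j\in J}\Big(\Tr[\Phi A_j(s)\Phi A_j]-(\Tr\rho A_j)^2\Big)\ge c_1\qquad\text{for }0\le s\le\frac1{\Lambda\nu\zeta}.
\end{equation}
These estimates explain the effect of noncommutativity. When $\theta\gg\ell^2$, a single bump is an operator of norm $O(\ell^2/\theta)$, but the bumps together still have an effect of order one. A query reads only one of them.

Choose an integer $K$ with
\begin{equation}\label{K}
\Lambda\nu\zeta t\le K\le(V_0t)^2 .
\end{equation}
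Divide $[0,t]$ into $K$ slices of length $\delta=t/K$, starting at the times $s_r=r\delta$. Let $f_r(s)=\sin^2(\pi s/\delta)$ on slice $r$ and $f_r=0$ elsewhere. If $K=1$, take instead the constant $f_0=1/2$. In either case $\int f_r\,ds=\delta/2$. For signs $\sigma_{rj}=\pm1$ we set
\begin{equation}\label{hard}
V_\sigma(z,s)=v_*\sum_{r=0}^{K-1}\sum_{j\in J}\sigma_{rj}f_r(s)\,\varphi(z/\ell-j),\qquad
v_*=\frac g{\delta\sqrt K},\qquad g=\min\Big(1,\frac{c_1}{4C_1^3}\Big).
\end{equation}
Equation (\ref{K}) gives $v_*\le V_0$. These potentials are therefore admissible with $\omega_d=\pi K/t$, and they are static when $K=1$. The answer to any query depends on at most one sign.

Let $H_\sigma(s)=V_\sigma(\Q(s),s)$, let $U_\sigma(s)$ be its propagator, and let $\mathbb E$ be the average over independent uniform signs. We first show that $U_\sigma$ typically moves a given state very little. Within one slice, two applications of the Duhamel formula give
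\begin{equation}
U_\sigma(s,s_r)=1-i\int_{s_r}^s\!H_\sigma(s')\,ds'-\int_{s_r}^s\!ds'\!\int_{s_r}^{s'}\!ds''\,H_\sigma(s')U_\sigma(s',s'')H_\sigma(s'').
\end{equation}
The linear term has mean zero. Since $\mathbb E\,H_\sigma(s)^2\le(v_*f_r(s)C_1)^2$, the Cauchy-Schwarz inequality bounds the norm of the mean of the last term by $\frac12(v_*C_1\delta/2)^2=g^2C_1^2/(8K)$. Different slices are independent, and their mean propagators are contractions. Hence
\begin{equation}\label{meanU}
\|\mathbb E\,U_\sigma(s)-1\|\le g^2C_1^2/8\qquad(0\le s\le t).
\end{equation}

\subsection{A progress observable}

We identify vectors of the system and its reference with Hilbert-Schmidt operators. System operators act by left multiplication and reference operators by right multiplication. In this way $\Phi$ is a unit vector, and $R_*=\|\Phi\|_\Sigma$ is a finite number that does not depend on $t$, $V_0$ or $K$.

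Following \cite{ambainis}, we store the signs in qubits, with Pauli operators $\mathsf X_{rj},\mathsf Y_{rj},\mathsf Z_{rj}$, so that $\sigma_{rj}$ is the eigenvalue of $\mathsf Z_{rj}$. We take two copies of the system, each with its own reference, and start from
\begin{equation}
\Psi_0=\ket+^{\otimes K|J|}\otimes\Phi\otimes\Phi .
\end{equation}
The second copy will serve to erase whatever the algorithm leaves in its workspace. For $i=1,2$, let $\mathbf U_i(s)$ apply $U_\sigma(s)$ to system $i$, controlled by the signs. Its generator is
\begin{equation}
\mathbf H_i(s)=v_*\sum_{r,j}f_r(s)\,\mathsf Z_{rj}\,A_j^{(i)}(s).
\end{equation}
We have $\|(\mathbf U_i-1)\Psi_0\|^2=2\,\mathrm{Re}\Tr[\rho(1-\mathbb E\,U_\sigma)]$, so Eq.~(\ref{meanU}) implies
\begin{equation}\label{close}
\|\mathbf U_i(s)\Psi_0-\Psi_0\|\le gC_1/2 .
\end{equation}

Let $\tilde A_{rj}$ be right multiplication by $A_j(s_r)$ in the first copy. It commutes with every operator on the two systems. We define the bounded Hermitian operator
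\begin{equation}\label{Gamma}
\Gamma=\frac1{\sqrt K}\sum_{r,j}\mathsf Y_{rj}\,\tilde A_{rj}.
\end{equation}
Its rate of change under $\mathbf U_i$ is
\begin{equation}
\mathbf G_i(s)\equiv i[\mathbf H_i(s),\Gamma]=\frac{2v_*}{\sqrt K}\sum_{r,j}f_r(s)\,\mathsf X_{rj}\,\tilde A_{rj}\,A_j^{(i)}(s).
\end{equation}
For Hermitian operators one has $\|\sum_jP_jP_j'\|\le\|\sum_jP_j^2\|^{1/2}\|\sum_jP_j'^{\,2}\|^{1/2}$. Together with Eq.~(\ref{bump}) this gives
\begin{equation}\label{Gnorm}
\int_0^t\|\mathbf G_i(s)\|\,ds\le\frac{2v_*}{\sqrt K}\,\frac{K\delta}2\,C_1^2=gC_1^2 .
\end{equation}
In the state $\Psi_0$, the expectation of $\mathsf X_{rj}\tilde A_{rj}A_j^{(i)}(s)$ equals $\Tr[\Phi A_j(s-s_r)\Phi A_j]$ for $i=1$ and $(\Tr\rho A_j)^2$ for $i=2$. By Eq.~(\ref{K}) the slices are short enough for Eq.~(\ref{cov}) to apply, so
\begin{equation}
\int_0^t\langle\mathbf G_1(s)-\mathbf G_2(s)\rangle_{\Psi_0}\,ds\ge gc_1 .
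\end{equation}
By Eqs.~(\ref{close}) and (\ref{Gnorm}), replacing $\Psi_0$ with $\mathbf U_i(s)\Psi_0$ changes each of the two integrals by at most $g^2C_1^3$. The final states $\Psi_i=\mathbf U_i(t)\Psi_0$ therefore satisfy
\begin{equation}\label{first}
\langle\Gamma\rangle_{\Psi_1}-\langle\Gamma\rangle_{\Psi_2}\ge gc_1-2g^2C_1^3\ge gc_1/2 .
\end{equation}

Because $\|\Gamma\|$ is large, this difference could still be destroyed by a small error, and we also need a second moment. The vectors $\mathsf Y_{rj}\ket+^{\otimes K|J|}$ are orthonormal, so $\|\Gamma\Psi_0\|\le C_1$. Equation (\ref{Gnorm}) gives $\|\mathbf U_i^\dagger\Gamma\mathbf U_i-\Gamma\|\le gC_1^2$. Thus $\|\Gamma\Psi_i\|\le C_2\equiv C_1+gC_1^2$. We put $\beta=gc_1/(4C_2^2)$ and use $|\sin y-y|\le y^2/2$ to obtain
\begin{equation}\label{gap}
\langle\sin\beta\Gamma\rangle_{\Psi_1}-\langle\sin\beta\Gamma\rangle_{\Psi_2}\ge\frac{\beta gc_1}2-\beta^2C_2^2=\frac{\beta gc_1}4\equiv c_0 .
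\end{equation}
The observable $\sin\beta\Gamma$ has norm at most one, and $\beta$ and $c_0$ are absolute constants.

\subsection{Lower bound on the number of queries}

Consider an $\epsilon$-simulation with input bound $R_*$ that makes at most $T$ queries. We append $e^{i\hat H_0t}$, which costs no query, and dilate the whole procedure to a unitary $\mathcal A_\sigma$ on the system and a workspace. The target state is pure, so there are unit vectors $\ket{\mathrm w_\sigma}$ of the workspace for which
\begin{equation}\label{error}
e_\sigma\equiv\big\|\mathcal A_\sigma(\Phi\otimes\ket0)-U_\sigma(t)\Phi\otimes\ket{\mathrm w_\sigma}\big\|\le\sqrt{2\epsilon}.
\end{equation}
Run $\mathcal A_\sigma$ on the first system, and then $\mathcal A_\sigma^{-1}$ on the second system with the same workspace. Up to an error $2e_\sigma$, this performs
\begin{equation}
\Phi\otimes U_\sigma\Phi\otimes\ket0\;\longmapsto\;U_\sigma\Phi\otimes U_\sigma\Phi\otimes\ket{\mathrm w_\sigma}\;\longmapsto\;U_\sigma\Phi\otimes\Phi\otimes\ket0 .
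\end{equation}
With the signs in superposition, $2T$ queries therefore take $\Psi_2\otimes\ket0$ to within $2\bar e$ of $\Psi_1\otimes\ket0$, where $\bar e^2=\mathbb E\,e_\sigma^2$.

The operations between queries touch neither the signs nor the references, so they commute with $\Gamma$. A query $\mathbf O$ is a direct sum over the points $(z,s)$, and each block involves at most one sign qubit. In each block at most one term of Eq.~(\ref{Gamma}) fails to commute with it. Since $\|[e^{\pm i\beta\Gamma},\mathbf O]\|\le\beta\|[\Gamma,\mathbf O]\|$, we find
\begin{equation}
\|[\sin\beta\Gamma,\mathbf O]\|\le\beta\,\|[\Gamma,\mathbf O]\|\le\frac{2\beta\mu}{\sqrt K}.
\end{equation}
This bounds the change of $\langle\sin\beta\Gamma\rangle$ in one query. Comparison with Eq.~(\ref{gap}) gives $c_0\le4T\beta\mu/\sqrt K+4\bar e$. As soon as $\bar e\le c_0/8$, it follows that
\begin{equation}\label{lower}
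T\ge\frac{c_0\sqrt K}{8\beta\mu}\ge c\,\sqrt K\,\Big(1+\frac\theta{\ell^2}\Big).
\end{equation}

Only the mean error $\bar e$ was used, so the algorithm may fail on a small fraction of the sign patterns. This lets us discard the potentials of large operator norm. The noncommutative Khintchine inequality \cite{buchholz} states that
\begin{equation}
\mathbb E\Tr\Big(\sum_{j\in J}\sigma_jA_j\Big)^{2p}\le(2p-1)!!\,\Tr\Big(\sum_{j\in J}A_j^2\Big)^p
\end{equation}
for Hermitian Hilbert-Schmidt operators and integers $p\ge1$. We apply it on the irreducible factor of $\Q$. For $\theta\ge\ell^2$, Eqs.~(\ref{weyl}) and (\ref{bump}) bound its right side by $C\zeta^2(2pC_1^2)^p$. Take $p=\lceil\log(K\zeta)\rceil$, and use the Markov inequality and a union bound over the slices. For a large enough absolute constant $C_3$ we obtain
\begin{equation}\label{promise}
\sup_s\|V_\sigma(\Q,s)\|\le C_3V_0\sqrt{\log(K\zeta)}
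\end{equation}
except with probability $\epsilon_0\equiv c_0^2/384$. On the exceptional patterns we use $e_\sigma\le2$. For $\epsilon\le\epsilon_0$ we then still have $\bar e^2\le6\epsilon_0=(c_0/8)^2$. We have proved the following.

\medskip
\noindent\textbf{Result 2 (lower bound):} \emph{There are absolute constants $c,\epsilon_0,\Lambda>0$ with the following property. Let $\omega_1,\omega_2>0$ and $B\theta\ne1$, and let the integer $K$ satisfy Eq.~(\ref{K}). Every $\epsilon_0$-simulation with input bound $R\ge R_*$ and driving rate $\omega_d\ge\pi K/t$ makes at least $c\sqrt K(1+\theta/\ell^2)$ queries. If $K=1$, this holds for static potentials. If $\theta\ge\ell^2$, it holds even when the potential is promised to satisfy Eq.~(\ref{promise}).}
\medskip

For all times
\begin{equation}\label{longtime}
t\ge\max\Big(\frac1{V_0},\frac{2\Lambda\nu\zeta}{V_0^2}\Big)
\end{equation}
we may take $K=\lfloor(V_0t)^2\rfloor$. The query count in Result 1 does not depend on $R$ or $\omega_d$. The two results therefore prove Eq.~(\ref{main}) whenever $R\ge R_*$ and $\omega_d\ge\pi V_0^2t$. For static potentials with $V_0\ge\Lambda\nu\zeta$ and $t=1/V_0$, the choice $K=1$ shows in the same way that the complexity is $\Theta(1+\theta/\ell^2)$.

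The proof does not use the precision of the answers in Eq.~(\ref{query}), and it is unchanged if a query also returns spatial derivatives of $V$. Any fixed number of derivatives can be bounded in Eq.~(\ref{class}) by multiplying $\varphi$ by a small constant, which affects only the constants.

\section{Conclusion and Outlook}\label{conclusion}

We have determined the worst-case cost of spatial noncommutativity in quantum simulation. The oscillator alone, with any anisotropy and magnetic field, needs a number of gates that is polylogarithmic in $\theta$. With a general smooth potential, the number of queries is multiplied by $1+\theta/\ell^2$ relative to the commutative plane. A pointer prepared and projected in Gaussians of different widths attains this factor. The adversary argument shows that it is necessary, even for potentials whose operator norm hardly grows with $\theta$.

The lower bound has a more limited range than the algorithm. At long times it uses potentials driven at a rate of order $V_0^2t$, and we do not know whether static potentials also require $V_0t\,\theta/\ell^2$ queries when $V_0t\gg1$. We have not established optimality for times shorter than those in Eq.~(\ref{longtime}), for oscillators that are not confining, or jointly in the precision $\epsilon$. Like every query bound, it does not exclude faster algorithms for particular potentials given by a formula. It would be interesting to settle these cases, and to extend both bounds to many interacting particles on the noncommutative plane.

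\appendix

\section{Estimates on the mesh}\label{appgrid}

All functions here may take values in a Hilbert space, which accounts for spectator variables and for the reference. The first estimate in Eq.~(\ref{grid}) follows from the Poincar\'e inequality on each cell and from $|x|\ge1/h$ outside the cells. For the third, let $f_h$ be constant on each cell and equal to $f$ at its center. Then $f(X)E\psi=E(f_h\psi)$, and $|f_h-f|\le CGh(1+|x|)$ on the cells.

For the second estimate it is enough to treat one variable, because $E$ is a contraction in the others. The cells cover an interval $\mathcal I$ of length $2\pi/h$, which is one period of
\begin{equation}
\phi(p)=\sqrt{\frac h{2\pi}}\sum_j(E\psi)_j\,e^{-ipx_j}.
\end{equation}
With $\sinc y=\sin y/y$, direct calculation gives
\begin{equation}
\begin{gathered}
(FE\psi)_k=\sqrt h\,\phi(x_k),\qquad(\mathcal FE^\dagger E\psi)(p)=\sinc(ph/2)\,\phi(p),\\
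\|\phi'\|_{L^2(\mathcal I)}=\|XE\psi\|\le C\|\psi\|_\Sigma .
\end{gathered}
\end{equation}
Comparing the central value of $\phi$ with its average on each cell, we get $\|FE\psi-E\phi\|\le h\|\phi'\|_{L^2(\mathcal I)}$. Furthermore, on $\mathcal I$,
\begin{equation}
\phi-\mathcal F\psi=\frac{\mathcal F(E^\dagger E\psi-\psi)}{\sinc(ph/2)}+\Big(\frac1{\sinc(ph/2)}-1\Big)\mathcal F\psi .
\end{equation}
There $|p|h/2<2$, so $1/\sinc(ph/2)$ is bounded and differs from one by at most $Ch|p|$. Both terms thus have norm at most $Ch\|\psi\|_\Sigma$ in $L^2(\mathcal I)$. This bounds $\|E\phi-E\mathcal F\psi\|$ and completes the proof.

\section{Factorization of the oscillator evolution}\label{appfactor}

Factorizations of this kind are standard \cite{folland,bernier,lu}. We include one because its coefficients must be bounded uniformly, also at caustics and at $B\theta=1$.

Write $\hat H_0=\frac12\hat\xi^T\mathsf M\hat\xi$, where $\mathsf M\ge0$ and $\|\mathsf M\|\le R^C$. The classical equation is $\dot\xi=\mathsf J\mathsf M\xi$, with $\mathsf J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in $2\times2$ blocks. It conserves $|\mathsf M^{1/2}\xi|$, so $|\dot\xi(s)|\le\|\mathsf M\|\,|\xi(0)|$. Hence $\|\dot S(s)\|\le\|\mathsf M\|$ and $\|S(s)\|\le1+\|\mathsf M\|s$.

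A unitary that acts linearly on $\hat\xi$ is determined up to a phase by its symplectic matrix, so it suffices to factor $S=S(t)$. The Fourier transform in both variables corresponds to $\mathsf J$. For symmetric $P$, the phase $e^{i\mathbf x\cdot P\mathbf x/2}$ corresponds to $\mathsf L(P)=\left(\begin{smallmatrix}1&0\\P&1\end{smallmatrix}\right)$. These generate $\mathsf U(P)=\mathsf J\mathsf L(-P)\mathsf J^{-1}=\left(\begin{smallmatrix}1&P\\0&1\end{smallmatrix}\right)$.

The upper blocks of $S$ satisfy $S_{11}S_{12}^T=S_{12}S_{11}^T$, and $\|S^{-1}\|=\|S\|$. Therefore
\begin{equation}
|\det(S_{12}+iS_{11})|^2=\det\big(S_{11}S_{11}^T+S_{12}S_{12}^T\big)\ge\|S\|^{-4}.
\end{equation}
The polynomial $\det(S_{12}+yS_{11})$ has degree at most two. By Lagrange interpolation its modulus is at least $c\|S\|^{-2}$ for some $y\in\{-1,0,1\}$. For this $y$, the upper right block $Z$ of $S'=S\,\mathsf U(y)$ obeys $\|Z^{\pm1}\|\le R^C$. The symplectic relations give
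\begin{equation}
S'=\mathsf L(S'_{22}Z^{-1})\begin{pmatrix}Z&0\\0&(Z^T)^{-1}\end{pmatrix}\mathsf J\;\mathsf L(Z^{-1}S'_{11}),
\end{equation}
where both arguments of $\mathsf L$ are symmetric. By the polar decomposition, $Z$ is the product of a positive matrix and at most two reflections. Each of these factors $P$ is symmetric with $\|P^{\pm1}\|\le R^C$, and
\begin{equation}
\begin{pmatrix}P&0\\0&P^{-1}\end{pmatrix}=\mathsf U(P)\,\mathsf L(-P^{-1})\,\mathsf U(P)\,\mathsf J^{-1}.
\end{equation}
This gives the factorization used in section \ref{evolution}.

\section{Thermal correlations of the bump operators}\label{appbump}

Write $\varphi(z)=\int\tilde\varphi(k)e^{ik\cdot z}dk$ and $D_k=e^{ik\cdot\Q/\ell}$, so that $A_j=\int\tilde\varphi(k)e^{-ik\cdot j}D_k\,dk$. This gives $\|A_j\|\le\|\tilde\varphi\|_{L^1}$, while Eq.~(\ref{weyl}) gives $\|A_j\|\le\ell^2\|\varphi\|_{L^1}/(\pi\theta)$. Together they prove the first bound in Eq.~(\ref{bump}).

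Let $\mathcal G(k)$ be a bounded continuous function with values in a Hilbert space. The Parseval identity for Fourier series, followed by the Cauchy-Schwarz inequality, gives
\begin{align}
\sum_{j\in\mathbb Z^2}\Big\|\int\tilde\varphi(k)e^{-ik\cdot j}\mathcal G(k)\,dk\Big\|^2
&=(2\pi)^2\int_{[-\pi,\pi]^2}\Big\|\sum_{n\in\mathbb Z^2}(\tilde\varphi\,\mathcal G)(k+2\pi n)\Big\|^2dk\label{parseval}\\
&\le C\int|\tilde\varphi(k)|\,\|\mathcal G(k)\|^2dk .\label{parseval2}
\end{align}
The choice $\mathcal G(k)=D_k\psi$ proves the second bound in Eq.~(\ref{bump}).

For a linear form $\hat L=\sum_i(l_i\hat d_i^\dagger+\bar l_i\hat d_i)$, let $|\hat L|^2=\sum_i|l_i|^2$ denote its ground state variance. We have
\begin{equation}
|[\hat L,\hat L']|\le2|\hat L||\hat L'|,\qquad|\hat L(s)-\hat L|\le\nu s|\hat L|,\qquad
\frac{|k|^2}\zeta\le\big|k\cdot\Q/\ell\big|^2\le\zeta|k|^2,
\end{equation}
where the commutator is a number and the last relation follows from Eq.~(\ref{zeta}). Below, $\|\cdot\|_2$ is the Hilbert-Schmidt norm. The thermal state satisfies
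\begin{equation}\label{thermal}
\Tr\rho\hat L^2=(2\bar n+1)|\hat L|^2,\qquad\Tr\rho\,e^{i\hat L}=e^{-(\bar n+1/2)|\hat L|^2},\qquad\hat d_i\Phi=\sqrt{\frac{\bar n}{\bar n+1}}\,\Phi\hat d_i .
\end{equation}
The last of these gives $\Tr[\Phi\hat L\Phi\hat L]=2\sqrt{\bar n(\bar n+1)}\,|\hat L|^2$, and hence
\begin{equation}\label{skew}
\|[e^{i\hat L},\Phi]\|_2^2\le\|[\hat L,\Phi]\|_2^2=2\big(\sqrt{\bar n+1}-\sqrt{\bar n}\big)^2|\hat L|^2\le\frac{|\hat L|^2}{2\bar n}.
\end{equation}
Next, write $e^{i\hat L'}-e^{i\hat L}=i\int_0^1e^{i(1-y)\hat L'}(\hat L'-\hat L)e^{iy\hat L}dy$ and move $\hat L'-\hat L$ to the right. This yields
\begin{equation}\label{lip}
\|(e^{i\hat L'}-e^{i\hat L})\Phi\|_2\le|\hat L'-\hat L|\,\big(\sqrt{2\bar n+1}+2|\hat L|\big).
\end{equation}

Now let $\bar n=\Lambda\zeta$ with $\Lambda\ge1$, and let $0\le s\le1/(\Lambda\nu\zeta)$. We make three choices of $\mathcal G$. First, take $\mathcal G=\Phi D_k$ in Eq.~(\ref{parseval}) and expand the square. The diagonal terms give $\|\varphi\|_{L^2}^2$. By Eq.~(\ref{thermal}), the inner products in the other terms have modulus at most $e^{-4\pi^2\Lambda}$. Second, take $\mathcal G=\Tr\rho D_k$, which is at most $e^{-\Lambda|k|^2}$, in Eq.~(\ref{parseval2}). Third, take $\mathcal G=D_k(s)\Phi-\Phi D_k$, where $D_k(s)=e^{ik\cdot\Q(s)/\ell}$. By Eqs.~(\ref{skew}) and (\ref{lip}) its norm is at most $C(|k|+|k|^2)/\sqrt\Lambda$. With $C$ independent of $\Lambda$, the three choices give
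\begin{equation}\label{three}
\begin{gathered}
\Big|\sum_j\|\Phi A_j\|_2^2-\|\varphi\|_{L^2}^2\Big|\le Ce^{-\Lambda},\qquad\sum_j(\Tr\rho A_j)^2\le\frac C\Lambda,\\
\sum_j\|A_j(s)\Phi-\Phi A_j\|_2^2\le\frac C\Lambda .
\end{gathered}
\end{equation}
The quantity $\Tr[\Phi A_j(s)\Phi A_j]$ is the inner product of $A_j(s)\Phi$ and $\Phi A_j$. By the Cauchy-Schwarz inequality, the left side of Eq.~(\ref{cov}) is therefore at least
\begin{equation}\label{last}
\|\varphi\|_{L^2}^2-\frac C{\sqrt\Lambda}-\sum_{j\notin J}\|A_j\Phi\|_2^2 .
\end{equation}
We fix $\Lambda$ so that the second term has modulus at most $\|\varphi\|_{L^2}^2/4$.

It remains to choose $J$. Integration by parts gives $j_iA_j\Phi=-i\int e^{-ik\cdot j}\,\partial_{k_i}(\tilde\varphi D_k\Phi)\,dk$, and Eq.~(\ref{lip}) gives $\|\partial_{k_i}D_k\Phi\|_2\le C\zeta(1+|k|)$. Since $\tilde\varphi$ is a Schwartz function, the Parseval identity yields $\sum_j|j|^2\|A_j\Phi\|_2^2\le C\zeta^2$. Take $J=\{j:|j|\le C'\zeta\}$ with a large absolute constant $C'$. The sum in Eq.~(\ref{last}) is then at most $\|\varphi\|_{L^2}^2/4$, and Eq.~(\ref{cov}) follows with $c_1=\|\varphi\|_{L^2}^2/2$.

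\end{document}
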